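\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\prf}{\noindent{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\Teich}{\mathcal T}
\newcommand{\Tbar}{\overline{\mathcal T}}
\newcommand{\Str}{\mathcal S}
\newcommand{\Sbar}{\overline{\mathcal S}}
\newcommand{\dbar}{\bar\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Non refraction of Weil-Petersson geodesics\\ without an expansion of the metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\Teich$ be the Teichm\"uller space of a surface $F$ of genus $g$ with $n$
punctures, $3g-3+n>0$. The Weil-Petersson (WP) metric on $\Teich$ is
incomplete, and its completion is the augmented Teichm\"uller space $\Tbar$ of
marked noded surfaces \cite{Ma}. A point $p\in\Tbar$ has a {\em label}
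$\Lambda(p)$, the set of curves on $F$ that are pinched to nodes. The points
with label $\sigma$ form the {\em stratum} $\Str(\sigma)$. The main theorem on
the geodesics of $\Tbar$ \cite[Thrms. 13, 14]{W03} says that $\Tbar$ is a
$CAT(0)$ space and that the interior of the geodesic from $p$ to $q$ lies in the
one stratum $\Str(\Lambda(p)\cap\Lambda(q))$. The difficult point is {\em non
refraction}: the label cannot change at an interior point of a geodesic. We give
a short proof of the whole theorem (see Theorem \ref{main}).

S. Yamada discovered non refraction, and obtained it from a $C^1$ expansion of
the metric near a stratum \cite{Ya}. G. Daskalopoulos and R. Wentworth used a
$C^0$ expansion and a scaling argument \cite{DW}.

S. Wolpert's proof \cite{W03} also starts from an expansion. He builds a frame
of quadratic differentials dual to the plumbing coordinates, estimates its Gram
matrix using the asymptotics of degenerating hyperbolic metrics \cite{W90}, and
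inverts the matrix. He then shows that the label along a geodesic has one-sided
limits, and excludes two kinds of jump by separate arguments. Later he derived
non refraction from a description of the Alexandrov tangent cones, which rests
on expansions for the gradients and Hessians of geodesic-length functions
\cite{W08}.

The proof below uses none of these expansions. Near a stratum $\Str$, a point
has a base point $x\in\Str$, a vector $r$ of sizes of the opened nodes, and a
vector $\theta$ of twist angles. We need two inequalities. For bounded
$\theta-\theta'$ they read
\[
d(p,q)\le\bigl(d(x,x')^2+|r-r'|^2\bigr)^{1/2}+C(|r|^2+|r'|^2),
\qquad d(p,\Sbar)^2\ge\tfrac35|r|^2
\]
(see Propositions \ref{upper} and \ref{lower}). The first is an upper bound, so
it is enough to exhibit one Beltrami differential. The second is not sharp, and
any constant above $1/2$ would do. The information on degenerating hyperbolic
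metrics that both require comes from the Ahlfors-Schwarz lemma and the
Gauss-Bonnet formula (see Lemma \ref{hyp}).

The geometry of $CAT(0)$ spaces does the rest. Projection to $\Sbar$ replaces
the lower half of a metric expansion. Convexity of distance shows that a
geodesic through a point of $\Str$ remains minimizing when one half is moved by
Dehn twists, which disposes of $\theta$. A single inequality then shows that the
label is locally constant, with no rescaling and no cases.

Several ingredients have precedents. Our final inequality descends from the two
shortcuts of \cite[Props. 11, 12]{W03}, and projection to a stratum is
considered in the same paper. That a geodesic issuing from $\Str$ makes angle
zero with its image under a twist is part of the tangent cone picture of
\cite{W08}. Glued comparison metrics are used in \cite{W90}. The gradient bound
in Proposition \ref{lower} is a weak form of estimates in \cite{W92,Ri}. Lemma
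\ref{pot} is classical, and the proof of the $CAT(0)$ property is the usual one
\cite{MW,Ya}. We include proofs of all of these in the form needed.

Section \ref{prelim} states the results that we quote. Section \ref{est} proves
the two inequalities. Section \ref{cat} treats the $CAT(0)$ property, and
Section \ref{geo} proves non refraction and the main theorem.

\section{Preliminaries}\label{prelim}

Hyperbolic metrics are written $\rho|dz|$. They are complete, with curvature
$-1$ and area element $dA$. A tangent vector to $\Teich$ at $X$ is a bounded
Beltrami differential $\nu$, taken modulo the {\em trivial} ones, those that
annihilate all integrable holomorphic quadratic differentials $\varphi$. Each
class contains one {\em harmonic} differential $\mu=\bar\varphi\rho^{-2}$, which
is bounded, and the squared WP norm of the class is $\int|\mu|^2dA$ \cite{Ah61}.
Since $\mu$ is the orthogonal projection of $\nu$ in $L^2(dA)$,
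\begin{equation}\label{any}
\|[\nu]\|^2_{WP}\le\int_X|\nu|^2\,dA .
\end{equation}

The WP metric has negative sectional curvature \cite{Tr,W86}. Every
geodesic-length function $\ell_\alpha$ has positive-definite Hessian \cite{W87},
and the sum of the lengths of a filling family of curves is proper \cite{Ke}.

The functions $\ell_\alpha$ extend continuously to $\Tbar$ with values in
$[0,\infty]$. The closure of $\Str(\sigma)$ is the set where $\ell_\alpha=0$ for
all $\alpha\in\sigma$, and $\Str(\sigma)$ is open in its closure \cite{Ab}. Each
stratum is a product of Teichm\"uller spaces and so has its own WP metric. We use
Masur's theorem in the following form: {\em $\Tbar$ is the metric completion of
$\Teich$, and the completed distance $d$ restricts on each stratum to the WP
distance of that stratum} \cite{Ma}, \cite[Sec. 1.3]{MW}. We use no rate of
convergence of the metric.

A {\em geodesic} is a length-minimizing curve of constant speed. We use these
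facts from \cite[Chap. II, 1.4, 1A.6, 2.2, 2.4, 3.11, 4.1]{BH}. A Riemannian
manifold of negative curvature is locally $CAT(0)$. A complete, simply connected,
locally $CAT(0)$ length space is $CAT(0)$, and so is the completion of a $CAT(0)$
space. In a $CAT(0)$ space geodesics are determined by their endpoints and vary
continuously with them, local geodesics are geodesics, and the distance between
two geodesics is a convex function of the parameter. If $\Pi$ is the nearest
point projection to a complete convex subset, then $\Pi$ does not increase
distance, and for $y$ in the subset
\begin{equation}\label{pyth}
d(y,\Pi p)^2+d(\Pi p,p)^2\le d(y,p)^2 .
\end{equation}

We next recall plumbing coordinates \cite[Sec. 2]{Ma}, \cite{HK}. Fix a point
$o$ in a stratum $\Str=\Str(\sigma)$, $\sigma=\{\alpha_1,\dots,\alpha_k\}$,
$k\ge1$. Let $\Gamma$ be the group generated by the Dehn twists about the
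$\alpha_j$. It acts isometrically on $\Tbar$ and fixes $o$. For $x\in\Str$ let
$X_x$ be the surface with its nodes deleted. At the $2k$ resulting punctures of
$X_o$ choose disjoint coordinate discs $|z_j|<e$ and $|w_j|<e$. A neighborhood of
$o$ in $\Str$ is parameterized by deforming $X_o$ with a finite dimensional space
of smooth Beltrami differentials, compactly supported outside the discs. Let $B$
be a small compact convex ball about $o$ in this neighborhood. The surfaces
$X_x$, $x\in B$, all carry the coordinates $z_j,w_j$. A vector $\xi\in T_x\Str$,
of WP norm $|\xi|$, is represented by a smooth Beltrami differential $\nu$ that
vanishes on the discs and satisfies
\begin{equation}\label{nu}
\|\nu\|_\infty\le C|\xi| .
\end{equation}
Here and below, $C$ denotes positive constants that depend only on $o$ and these
choices.

For small $t\in\mathbb C^k$, the surface $X_{x,t}$ is formed by removing
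$|z_j|\le|t_j|$ and $|w_j|\le|t_j|$ and gluing by $z_jw_j=t_j$ along the annulus
$A_j=\{|t_j|<|z_j|<1\}$. If $t_j=0$ the node is kept. The pair $(x,t)$ is a
chart for $\Tbar/\Gamma$ at $o$, and a choice of real arguments for the $t_j$
fixes the marking. Put
\[
t_j=e^{-L_j+i\theta_j},\qquad r_j=(4\pi^3/L_j)^{1/2},
\]
with $r_j=0$ when $t_j=0$, and write $[x,r,\theta]\in\Tbar$ for the marked
surface. It depends continuously on
$(x,r,\theta)\in B\times[0,\epsilon)^k\times\mathbb R^k$, and smoothly where all
$r_j>0$. We have $[x,0,\theta]=x$, and $\Gamma$ translates $\theta$ by
$2\pi\mathbb Z^k$. Every $p$ near $o$ has the form $[x,r,\theta]$, with
$(x,r)\to(o,0)$ as $p\to o$. We decrease $\epsilon$ when needed.

\section{Two inequalities near a stratum}\label{est}

On each of the $2k$ discs we use the coordinate $\zeta=u+iv$ equal to $-\log z_j$
or $-\log w_j$, and we take densities of metrics with respect to $|d\zeta|$. The
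annulus $A_j$ is then the cylinder $0<u<L_j$ of circumference $2\pi$. Let
$\rho_x$ and $\rho_{x,t}$ be the hyperbolic metrics of $X_x$ and $X_{x,t}$.

There is a constant $b$ such that, for all $x\in B$,
\begin{equation}\label{cusp}
\frac1{u+b}\le\rho_x\le\frac1{u+1}\qquad\mbox{for }u\ge0 .
\end{equation}
The upper bound is the Schwarz lemma for the punctured disc $u>-1$. For the lower
bound, use the compactness of $B$ to choose $b$ with $\rho_x\ge1/b$ on $u=0$. The
function $f=\log((u+b)\rho_x)$ is non negative on $u=0$ and tends to $0$ at the
cusp. It has no negative minimum, because $\Delta f=\rho_x^2-(u+b)^{-2}$ is
negative wherever $f$ is. The Schwarz lemma also gives
\begin{equation}\label{ann}
\rho_{x,t}\le\frac{\pi}{L_j\sin(\pi u/L_j)}\qquad\mbox{on }A_j .
\end{equation}

Suppose that all $t_j\ne0$. Let $\Omega$ be the complement in $X_x$ of the $2k$
cusp regions $u\ge L_j/2$. It is also the complement in $X_{x,t}$ of the middle
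circles of the annuli.

\begin{lemma}\label{hyp}
For $x\in B$ and small $r$ with all $r_j>0$:
\begin{enumerate}
\item $\rho_x\le\rho_{x,t}$ on $\Omega$, and
$\int_\Omega(dA_{x,t}-dA_x)\le C|r|^2$;
\item $\ell_{\alpha_j}(X_{x,t})\ge4\pi/(L_j+2b)$.
\end{enumerate}
\end{lemma}

\prf The annulus $A_j$ inherits two metrics from $X_x$, one through $z_j$ and one
through $w_j$. Give it their maximum. By (\ref{cusp}), near each boundary circle
the larger metric is the one that comes from that side. The maximum therefore
joins with $\rho_x$ to form a continuous metric on $X_{x,t}$, which is locally a
maximum of metrics of curvature $-1$. By Ahlfors' form of the Schwarz lemma
\cite{Ah38}, such a metric is at most the hyperbolic metric. Hence
$\rho_x\le\rho_{x,t}$ on $\Omega$.

By Gauss-Bonnet, $X_x$ and $X_{x,t}$ have the same area. The integral in the
first statement thus equals the area of $X_x-\Omega$. By (\ref{cusp}) this is at
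most $\sum_j8\pi/L_j\le C|r|^2$.

For the second statement let $K=X_{x,t}-\bigcup A_j$, regarded also as a subset
of $X_x$. There is $\epsilon_0>0$, independent of $x\in B$, such that a loop that
meets $K$ and has $\rho_x$-length less than $\epsilon_0$ does not reach $u=1$,
and is trivial or peripheral on $F$. By the first statement the same holds for
$\rho_{x,t}$-length. So either $\ell_{\alpha_j}\ge\epsilon_0$, which suffices for
small $r$, or the geodesic $\alpha_j$ misses $K$. In the latter case it lies in
$A_j$, where $\rho_{x,t}\ge1/(L_j/2+b)$ by the first statement and (\ref{cusp}).
Its length is then at least $2\pi/(L_j/2+b)$. \eop

The next lemma allows us to cut off a harmonic differential without changing the
tangent vector. Compare \cite{Ah61} and the appendices of \cite{Mc}.

\begin{lemma}\label{pot}
Let $\nu$ be a smooth bounded Beltrami differential on a hyperbolic surface of
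finite area, and let $\mu$ be the harmonic differential in its class. Then
$\|\mu\|_\infty\le3\|\nu\|_\infty$, and $\nu-\mu=\dbar V$ for a smooth vector
field $V$ with $\rho|V|\le16\|\nu\|_\infty$.
\end{lemma}

\prf Lift $\kappa=\nu-\mu$ to the unit disc $D$. For $\psi$ holomorphic and
integrable on $D$, the integral $\int_D\kappa\psi$ is the pairing of $\kappa$
with the Poincar\'e series of $\psi$, and so is zero. Take $\psi=1$. As $\mu$ is
$(1-|z|^2)^2$ times an antiholomorphic function, we get
$\int_D\nu=\int_D\mu=\frac\pi3\mu(0)$. The origin can be placed over any point,
so $\|\mu\|_\infty\le3\|\nu\|_\infty$.

The Cauchy transform
\[
V(z)=\frac1\pi\int_D\frac{\kappa(w)}{z-w}\,|dw|^2
\]
is continuous on $\mathbb C$ and satisfies $\dbar V=\kappa$ on $D$. It vanishes
for $|z|>1$, by the choice $\psi(w)=1/(z-w)$. By the maximum principle it is the
only solution that is continuous on $\overline D$ and zero on $\partial D$. As a
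vector field, $V$ therefore transforms with $\kappa$ under automorphisms of $D$.
It follows that $V$ descends to the surface, and that it suffices to estimate it
at the origin. There $\rho=2$ and
$|V(0)|\le2\|\kappa\|_\infty\le8\|\nu\|_\infty$. \eop

\begin{proposition}\label{upper}
Let $p=[x,r,\theta]$ and $q=[x',r',\theta']$, with $r,r'$ small, and put
$H=|r|^2+|r'|^2$. Then
\[
d(p,q)\le\bigl(d(x,x')^2+|r-r'|^2\bigr)^{1/2}+CH\,(1+|\theta-\theta'|).
\]
\end{proposition}

\prf By continuity we may assume that all $r_j,r_j'$ are positive. We bound the
speed of a path $[x,r,\theta]$ in $\Teich$ by representing its velocity as a sum
of Beltrami differentials.

First vary $x$, with velocity $\xi$ and with $t$ fixed. The variation of
$X_{x,t}$ is represented by the differential $\nu$ of (\ref{nu}). Apply Lemma
\ref{pot} on $X_x$ to obtain $\mu$ and $V$. Let $\chi$ be a cutoff function on
$X_x$ that equals $1$ outside the discs and falls from $1$ to $0$ across each of
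the $2k$ bands $L_j/4\le u\le L_j/3$, with $|d\chi/du|\le C/L_j$. Then $\chi V$
is a vector field on $X_{x,t}$. At the punctures of $F$ it is
$O(|z\log|z||)$ in a local coordinate, so $\dbar(\chi V)$ is trivial by Stokes'
theorem. Since $\chi\nu=\nu$, the variation is also represented by
\[
\beta=\nu-\dbar(\chi V)=\chi\mu-V\dbar\chi .
\]
On the bands $|V|\le CL_j|\xi|$ by (\ref{cusp}), and hence $|\beta|\le C|\xi|$
everywhere. Off the bands $|\beta|\le|\mu|$, and the bands have $\rho_x$-area at
most $C|r|^2$. Thus $\int|\beta|^2dA_x\le(1+C|r|^2)|\xi|^2$. As $\beta$ is
supported in $\Omega$, Lemma \ref{hyp} gives
\[
\int|\beta|^2dA_{x,t}\le(1+C|r|^2)\,|\xi|^2 .
\]

Next vary $\tau_j=L_j-i\theta_j$. The map
\[
\zeta\mapsto\zeta+(\tau_j'-\tau_j)\,\frac2{L_j}\int_0^u\sin^2(\pi s/L_j)\,ds
\]
takes the annulus for $\tau_j$ to the annulus for a nearby $\tau_j'$. It
preserves $z_j$ on one boundary circle and $w_j$ on the other. The variation is
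therefore represented by $\eta_j=\dot\tau_jL_j^{-1}\sin^2(\pi u/L_j)$, supported
on $A_j$. Put $\omega_j=(\pi/L_j)^{3/2}|\dot\tau_j|$. By (\ref{ann}),
\[
\int|\eta_j|^2dA_{x,t}\le\frac{\pi^3|\dot\tau_j|^2}{L_j^3}=\omega_j^2,
\qquad
\int|\eta_j|\,dA_{x,t}\le\frac{2\pi^3|\dot\tau_j|}{L_j^2}=r_j\omega_j .
\]
Note that $\omega_j=|\dot r_j|$ when $\theta$ is fixed, and
$\omega_j\le Cr_j^3|\dot\theta_j|$ when $r$ is fixed.

Apply (\ref{any}) to $\beta+\sum\eta_j$. The annuli are disjoint and
$|\beta|\le C|\xi|$, so the squared speed is at most
\begin{equation}\label{speed}
|\xi|^2+|\omega|^2+C|r|^2|\xi|^2+C|r|\,|\omega|\,|\xi| .
\end{equation}

Now join $p$ to $q$ in two steps, each of unit duration. In the first, keep
$\theta$ fixed, move $x$ to $x'$ along the geodesic in $B$, and move $r$ to $r'$
linearly. Then $|\xi|=d(x,x')\le C$, while $|\omega|=|r-r'|$ and the moving $|r|$
are at most $H^{1/2}$. So (\ref{speed}) is at most
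\[
|\xi|^2+|\omega|^2+CH|\xi|\le\bigl((|\xi|^2+|\omega|^2)^{1/2}+CH\bigr)^2 .
\]
In the second step move $\theta$ to $\theta'$ linearly. This adds length at most
$C|r'|^3|\theta-\theta'|$. \eop

\begin{proposition}\label{lower}
For $p=[x,r,\theta]$ with $r$ small, $d(p,\Sbar)^2\ge\frac35|r|^2$.
\end{proposition}

\prf By continuity we may assume that $p\in\Teich$. Write
$\ell_j=\ell_{\alpha_j}$ and $\ell=\sum\ell_j$. Below, $o(1)$ denotes quantities
that tend to zero uniformly with $\ell$.

At any point of $\Teich$, the annular cover belonging to $\alpha_j$ is
$\{0<u<\pi\}\times\mathbb R/\ell_j\mathbb Z$, with metric $|d\zeta|/\sin u$. A
harmonic differential lifts to $\mu=\bar f\sin^2u$ with $f$ holomorphic. The mean
$m$ of $f$ over a circle $u=\mbox{const}$ does not depend on $u$. Gardiner's
formula \cite{Ga} for the variation of length gives
\[
|d\ell_j(\mu)|\le\frac2\pi\Bigl|\int\mu\,du\,dv\Bigr|=|m|\,\ell_j .
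\]
By the collar lemma \cite[Chap. 4]{Bu}, annuli $C_j=\{o(1)<u<\pi-o(1)\}$ embed
disjointly in the surface. Moreover
\[
\int_{C_j}|\mu|^2dA=\int_{C_j}|f|^2\sin^2u\,du\,dv
\ge(1-o(1))\,\frac\pi2\,|m|^2\ell_j .
\]
Hence $|d\ell_j(\mu)|^2\le(1+o(1))\frac2\pi\ell_j\int_{C_j}|\mu|^2dA$. By
Cauchy-Schwarz, $|d\ell(\mu)|^2\le(1+o(1))\frac2\pi\ell\,\|\mu\|_{WP}^2$. That
is, the gradient of $(2\pi\ell)^{1/2}$ has norm at most $1+o(1)$.

By (\ref{ann}), $\ell(p)\le\sum2\pi^2/L_j$ is small with $r$. Given a path in
$\Teich$ from $p$ to a point close to $\Sbar$, integrate the gradient bound from
the last time at which $\ell=\ell(p)$. Together with Lemma \ref{hyp} this yields
\[
d(p,\Sbar)^2\ge(1-o(1))\,2\pi\ell(p)\ge(1-o(1))\sum_j\frac{8\pi^2}{L_j}
=(1-o(1))\,\frac2\pi\,|r|^2 .
\]
Finally, $2/\pi>3/5$. \eop

\section{The $CAT(0)$ property}\label{cat}

\begin{proposition}\label{catzero}
$\Tbar$ is a $CAT(0)$ space. The closure of each stratum is convex and complete.
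\end{proposition}

\prf Let $\mathcal L$ be a filling sum of geodesic-lengths. It is proper with
positive-definite Hessian. By Morse theory it has a single critical point, and
the sets $K_c=\{\mathcal L\le c\}$, $c>\min\mathcal L$, are compact and simply
connected. A small convex ball of $\Teich$ meets $K_c$ in a convex set. So the
length metric of $K_c$ agrees locally with $d$ and is locally $CAT(0)$. It is
therefore $CAT(0)$.

A geodesic of $K_c$ is a local geodesic in each larger $K_{c'}$, and so is
minimizing there. Every path in $\Teich$ lies in some $K_{c'}$, so the length
metric of $K_c$ is $d$ itself. Thus $\Teich$ is an increasing union of $CAT(0)$
subspaces. It is $CAT(0)$, and so is its completion.

Suppose that $\ell_\alpha$ vanishes at $p,q\in\Tbar$. Choose $p_i,q_i\in\Teich$
converging to $p,q$. On the geodesic from $p_i$ to $q_i$ the convex function
$\ell_\alpha$ is bounded by its values at the ends, which tend to zero. These
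geodesics converge to the geodesic from $p$ to $q$, on which $\ell_\alpha$
therefore vanishes. So the closure of a stratum is convex. It is complete because
it is closed in $\Tbar$. \eop

\section{Geodesics on the completion}\label{geo}

We return to the point $o\in\Str$ and the coordinates of Section \ref{prelim}.
The first step is to show that the base point $x$ agrees to second order with
the nearest point of $\Sbar$, and so nearly obeys (\ref{pyth}).

\begin{lemma}\label{base}
For $p=[x,r,\theta]$ near $o$,
\[
d(o,x)\le\bigl(d(o,p)^2-\tfrac35|r|^2\bigr)^{1/2}+C|r|^2 .
\]
\end{lemma}

\prf Let $\Pi$ be the projection to $\Sbar$, let $z=\Pi p$, and let $2\delta$ be
the radius of $B$. For $p$ near $o$, both $x$ and $z$ lie in $\Str$ within
$\delta$ of $o$. If $z\ne x$, use the geodesic equation of $\Str$ to continue the
segment from $z$ to $x$ for a further length $\delta$, ending at $y\in B$. The
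continued segment is a local geodesic of $\Tbar$, and so is minimizing. We have
$\Pi y=y=[y,0,\theta]$, and Proposition \ref{upper} gives
\[
d(z,x)+\delta=d(z,y)\le d(p,y)\le(\delta^2+|r|^2)^{1/2}+C|r|^2
\le\delta+\Bigl(\frac1{2\delta}+C\Bigr)|r|^2 .
\]
As $\delta$ is fixed, $d(z,x)\le C|r|^2$. By (\ref{pyth}) and Proposition
\ref{lower}, $d(o,z)^2\le d(o,p)^2-\frac35|r|^2$. The triangle inequality gives
the claim. \eop

The second step removes the twist angles, over which we have no control.

\begin{lemma}\label{twist}
Let $\gamma:[-a,a]\to\Tbar$ be a unit-speed geodesic with $\gamma(0)=o$. Then
$d(\gamma(-a),T\gamma(a))\ge2a$ for every $T\in\Gamma$.
\end{lemma}

\prf For small $s>0$ write $\gamma(s)=[x,r,\theta]$. Proposition \ref{lower}
gives $|r|^2\le\frac53s^2$. Since $T$ only translates $\theta$ by a fixed vector,
Proposition \ref{upper} gives $d(\gamma(s),T\gamma(s))\le C_Ts^2$. The function
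$h(s)=d(\gamma(-s),T\gamma(s))$ therefore satisfies $h(s)\ge2s-C_Ts^2$. It is the
distance between two geodesics issuing from $o$, so it is convex on $[0,a]$ with
$h(0)=0$. Hence $h(a)/a\ge\lim_{s\to0}h(s)/s\ge2$. \eop

\begin{proposition}\label{refract}
The label $\Lambda$ is constant on the interior of a geodesic of $\Tbar$.
\end{proposition}

\prf It suffices to show that the label is locally constant. Let $\gamma$ have
unit speed, and let $o=\gamma(0)$ be an interior point. If $o\in\Teich$ the claim
holds because $\Teich$ is open. Otherwise take $a>0$ small and write
\[
\gamma(-a)=[x,r,\theta],\qquad\gamma(a)=[x',r',\theta'],\qquad H=|r|^2+|r'|^2 .
\]
The constants below do not depend on $a$. Choose $T\in\Gamma$ so that each angle
of $T\gamma(a)$ is within $2\pi$ of the corresponding angle of $\gamma(-a)$. The
vectors $r,r'$ have non negative entries, so $|r-r'|^2\le H$. Lemma \ref{twist}
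and Proposition \ref{upper} give
\[
2a\le\bigl(d(x,x')^2+H\bigr)^{1/2}+CH .
\]
Lemma \ref{base} and the concavity of the square root give
\begin{align*}
d(x,x')&\le\bigl(a^2-\tfrac35|r|^2\bigr)^{1/2}
+\bigl(a^2-\tfrac35|r'|^2\bigr)^{1/2}+CH\\
&\le\bigl(4a^2-\tfrac65H\bigr)^{1/2}+CH .
\end{align*}
Combining the two bounds,
\[
2a\le\bigl(4a^2-\tfrac15H\bigr)^{1/2}+CH\le2a-\Bigl(\frac1{20a}-C\Bigr)H .
\]
For $a<1/(20C)$ this forces $H=0$. Thus $\gamma(\pm a)\in\Str$ for all small $a$.
\eop

\begin{theorem}\label{main}
$\Tbar$ is a $CAT(0)$ space, and in particular any two points are joined by a
unique geodesic. In addition:
\begin{enumerate}
\item The closure of each stratum is convex and complete.
\item The geodesic joining distinct points $p,q$ lies in the closure of
$\Str(\Lambda(p)\cap\Lambda(q))$. Its interior lies in that stratum and solves
the WP geodesic equation there.
\item The stratum of a point $p$ is the union of the open geodesic segments that
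contain $p$. (When the stratum is a single point, the only such segment is the
constant one.)
\end{enumerate}
\end{theorem}

\prf The $CAT(0)$ property and the first statement are Proposition
\ref{catzero}.

By Proposition \ref{refract} the interior of the geodesic from $p$ to $q$ has a
single label $\tau$. Continuity of geodesic-lengths gives
$\tau\subset\Lambda(p)\cap\Lambda(q)$. Convexity of the closure of
$\Str(\Lambda(p)\cap\Lambda(q))$ gives the reverse inclusion. The interior is
thus a minimizing curve in the Riemannian manifold $\Str(\tau)$, and solves its
geodesic equation. This is the second statement.

An open segment that contains $p$ lies in $\Str(\Lambda(p))$, by Proposition
\ref{refract}. Conversely, let $q\ne p$ be in that stratum. By the second
statement the closed segment from $p$ to $q$ lies in the stratum, so the geodesic
equation continues it a little beyond both ends. The continuation is a local
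geodesic of $\Tbar$, hence a geodesic, and it contains $p$ and $q$ in its
interior. \eop

\end{document}
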